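# Non-rational fibres of del Pezzo fibrations: sharp bounds and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every component of every fibre of a terminal or canonical threefold del Pezzo fibration is birationally ruled over a curve of genus at most 4. This answers a question of Blanc. We find the sharp bound in each degree. We also classify the integral non-rational fibres for arbitrary terminal singularities, extending Loginov's results for smooth and nodal total spaces.

## 1. Introduction

We work over $\mathbb C$. Throughout, $\pi\colon X\to B$ is a projective morphism with connected fibres from a normal threefold onto a smooth curve. We fix $o\in B$ with local parameter $t$, and shrink $B$ freely around $o$. The *degree* $d$ is $K^2$ of a general fibre.

We call $\pi$ a *terminal* (resp. *canonical*) *del Pezzo fibration* if $X$ is terminal (resp. canonical) and $-K_X$ is $\pi$-ample. A terminal one is a *Mori fibration* if moreover $X$ is $\mathbb Q$-factorial and $\rho(X/B)=1$. For a surface $S$ birational to $\mathbb P^1\times C$, put $g(S)=g(C)$.

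### Previous results

Using [HW], Loginov showed that a non-rational fibre of a Gorenstein Mori fibration is a cone over an elliptic curve, with $d\le4$ [Lo, Prop. 1.3]. His main theorems [Lo, Thms. 2.4, 3.4] describe such fibrations in terms of cyclic group actions when $X$ is smooth or has ordinary double points. He gave non-Gorenstein examples with $g=2,3,4$ and recorded Blanc's question whether $g>4$ is possible [Lo, Question 1.6]; see also [BCDP, Question 4.6].

Birkar and Loginov [BL] bounded the gonality of $C$ in terms of the log canonical threshold of the reduced fibre. They also bounded the genus when this threshold exceeds $1/2$. A theorem of Birkar and Qu [BQ, Thm. 1.4; cf. Cor. 1.5] implies that $g$ is bounded when $X$ is $\epsilon$-lc, by a constant that is not explicit. To my knowledge, neither an explicit bound nor a classification was known in the non-Gorenstein case.

### New results

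**Theorem A.** *Let $S$ be an irreducible component of a fibre of $\pi$. The fibre may be reducible or non-reduced.*

1. *If $X$ is canonical and $-K_X$ is $\pi$-nef and $\pi$-big, then $S$ is birationally ruled and*
$$g(S)\le4\ \ (d=1),\qquad g(S)\le3\ \ (d=2),\qquad g(S)\le1\ \ (d\ge3).$$
2. *If $\pi$ is a terminal del Pezzo fibration and $d\ge5$, then $S$ is rational.*

*Every pair $(d,g)$ with $d\le4$ and $g\ge1$ allowed by (1) occurs for a Mori fibration. For canonical del Pezzo fibrations, $g=1$ occurs in every degree.*

**Theorem B.** *Let $\pi$ be a terminal del Pezzo fibration whose fibre $F=\pi^*o$ is integral and non-rational. Then the rulings of $F$ pass through a common point $P$, of index $r\le5$ on $X$, and $F$ is one of the following surfaces.*

| Type | $d$ | $r$ | $F$ | Ambient space | max $g$ |
|---|---|---|---|---|---|
| I | $\le4$ | 1 | cone over an elliptic curve polarised in degree $d$ | | 1 |
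| II | 2 | 2 | $f_2=\varepsilon u,\ u^2=f_4$ | $\mathbb P(1,1,1,2,2)$ | 3 |
| III | 1 | 3 | $f_3=\varepsilon u,\ u^2=f_6$ | $\mathbb P(1,1,2,3,3)$ | 4 |
| IV | 1 | 2 | $z^2=f_6(x,y)$ | $\mathbb P(1,1,3,2)$ | 2 |
| V | 2 | 3 | $f_3=0,\ u^2=wf_1+f_4$ | $\mathbb P(1,1,1,2,3)$ | 1 |
| VI | 1 | 4 | $f_4=0,\ u^2=wf_2+f_6$ | $\mathbb P(1,1,2,3,4)$ | 1 |
| VII | 1 | 5 | $f_5=0,\ u^2=wf_1+f_6$ | $\mathbb P(1,1,2,3,5)$ | 2 |

*The coordinates are $(x,y,z,u,w)$, or $(x,y,z,w)$ in type IV. Each $f_k$ is a form of degree $k$ in $x,y,z$, and $\varepsilon\in\{0,1\}$. In types II–VII, $P$ is the coordinate point of $w$, and near $F$ the threefold $X$ is a relative complete intersection with the same weights and degrees. Every type occurs, with its maximal genus, for a Mori fibration.*

Theorem B covers every reduced non-rational fibre of a Mori fibration. Multiple and reducible fibres are not classified here, but by Proposition 2.2 their non-rational components are dominated by surfaces in the table.

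The last result extends Loginov's correspondence. Let $\mathcal O=\mathcal O_{B,o}$ and $\mathcal O_n=\mathcal O[\tau]/(\tau^n-t)$. Consider smooth del Pezzo surfaces $w'^n=f(x,y,z)$, with $\deg w'=r$, of the following six kinds.

| $(d,n,r)$ | $(3,3,1)$ | $(2,4,1)$ | $(1,6,1)$ | $(1,3,2)$ | $(2,2,2)$ | $(1,2,3)$ |
|---|---|---|---|---|---|---|
| weights of $x,y,z$ | $1,1,1$ | $1,1,2$ | $1,2,3$ | $1,1,3$ | $1,1,1$ | $1,1,2$ |
| genus of $\{f=0\}$ | 1 | 1 | 1 | 2 | 3 | 4 |

**Theorem C.** *There is a bijection between the isomorphism classes of:*

- *(a) terminal del Pezzo fibrations over $\mathcal O$ such that $F$ has type I–IV, $F\setminus\{P\}$ is smooth, and $P\in X$ is smooth or a cyclic quotient singularity;*
- *(b) smooth $\mu_n$-equivariant families of del Pezzo surfaces over $\mathcal O_n$ with central fibre as in this table, on which $\mu_n$ acts by scaling $w'$ with the same character as $\tau$.*

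*The fibre $F$ is the cone $\{f=0\}$. Class (a) contains every terminal del Pezzo fibration with integral fibre such that $(d,g)=(2,3)$ or $(1,4)$ and $C$ is not hyperelliptic.*

The three columns with $r=1$ correspond to [Lo, Thm. 2.4].

The main idea is that plurianticanonical sections on $F$ are determined by short jets at $P$. The classification of terminal singularities leaves very few such jets. Measuring monomials on an index-one cover along a curve is in the spirit of [Mo2].

## 2. Reduction to an integral fibre

**Lemma 2.1.** *Let $X$ and $S\subset\pi^{-1}(o)$ be as in Theorem A(1). There is a birational contraction $X\dashrightarrow Y$ over $B$ to a canonical del Pezzo fibration of degree $d$ whose fibre over $o$ is supported on the transform of $S$. If $\pi$ is a terminal del Pezzo fibration, then $Y$ is terminal.*

*Proof.* A small $\mathbb Q$-factorialisation of $X$ is of Fano type over $B$, so we can run the MMP for any divisor on it [BCHM, Cor. 1.3.2]. Run it for the sum of the components of $\pi^{-1}(o)$ other than $S$. This does not contract $S$. At the end the sum is nef, hence zero by Zariski's lemma. Let $Y$ be the relative anticanonical model of the result. The surface $S$ survives, since it is the only remaining component.

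On a common resolution $X\xleftarrow{\alpha}W\xrightarrow{\beta}Y$, put $G=\alpha^*K_X-\beta^*K_Y$. Then $G$ is $\beta$-exceptional and $-G$ is $\beta$-nef, so $G\ge0$ by the negativity lemma. The discrepancies satisfy
$$a(E,Y)=a(E,X)+\operatorname{coeff}_EG.$$
Hence $Y$ is canonical.

Suppose $X$ is terminal and $-K_X$ is ample. Let $E$ be a divisor on $X$ that is contracted on $Y$. Its transform on $W$ is covered by $\beta$-contracted curves $\gamma$ with $G\cdot\gamma=K_X\cdot\alpha_*\gamma<0$. So $\operatorname{coeff}_EG>0$, and $Y$ is terminal. ∎

**Proposition 2.2.** *In the same situation, $S$ is rationally dominated by an integral scheme-theoretic fibre of a canonical del Pezzo fibration of degree $d$. If $\pi$ is a terminal del Pezzo fibration, the new fibration can be taken terminal.*

*Proof.* By Lemma 2.1 we may assume that $-K_X$ is ample and $\pi^*o=aS$. As in [MP, §2], make the base change $t=\tau^a$ and normalise. The resulting cover of $X$ is étale in codimension one, so it is canonical, resp. terminal [KM, Prop. 5.20]. Its central fibre is reduced, and each component dominates $S$. Apply Lemma 2.1 to one component. ∎

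## 3. The vertex valuation

In §§3–4, $\pi$ is a canonical del Pezzo fibration and $F=\pi^*o$ is integral. Put
$$\mathcal R=\bigoplus_{k\ge0}\big(\pi_*\mathcal O_X(-kK_X)\big)_o,\qquad R=\mathcal R/t\mathcal R .$$
A section vanishing along $F$ is divisible by $t$. So $R$ is a domain, and $F=\operatorname{Proj}R$. Each $\mathcal R_k$ is free over $\mathcal O$, so Riemann–Roch on the general fibre gives
$$\dim R_k=1+\tfrac12dk(k+1).\tag{1}$$

Both $X$ and $F$ are Cohen–Macaulay, and Gorenstein outside finitely many points. Let $\nu\colon T\to F$ be the minimal resolution of the normalisation, and let $H=-\nu^*K_X$. Then $H$ is nef, $H^2=d$, and adjunction gives
$$K_T+\Delta=-H .$$
The non-exceptional part of $\Delta$ is the transform of the conductor, an effective integral divisor. Minimality and the negativity lemma give $\Delta\ge0$. Thus $-K_T$ is big and $T$ is birationally ruled.

Assume from now on that $F$ is not rational. Let $p\colon T\to C$ be the ruling, with general fibre $\ell$, and put
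$$g=g(C)\ge1,\qquad\delta=H\cdot\ell>0.$$

**Lemma 3.1.** *We have $\delta\le1$ and $\Delta=(2-\delta)\Sigma+\Delta'$, where $\Sigma$ is a section of $p$ and $\Delta'\ge0$ is vertical. The image $P=\nu(\Sigma)$ is a point.*

*Proof.* Let $Z$ be the subscheme defined by the multiplier ideal $\mathcal J(\Delta)$. Since $-(K_T+\Delta)$ is nef and big, Nadel vanishing gives $H^1(\mathcal J(\Delta))=0$. So $H^1(\mathcal O_T)\ne0$ injects into $H^1(\mathcal O_Z)$. If $Z$ were vertical, this map would factor through $H^1(p^{-1}(C^\circ),\mathcal O)=0$ for an affine open $C^\circ\subset C$.

Hence some horizontal curve $\Sigma$ has coefficient at least 1 in $\Delta$. Since $\Delta\cdot\ell=2-\delta<2$, it is a section.

Any other horizontal component $\gamma$ has coefficient $c\in(0,1)$, so it is exceptional. Then $H\cdot\gamma=0$ and
$$0\le(K_T+\gamma)\cdot\gamma\le(1-c)\gamma^2<0,$$
which is absurd. Finally, if $\Sigma$ were not exceptional, its coefficient would be 1. This would give $0>-H\cdot\Sigma=2g-2+\Delta'\cdot\Sigma\ge0$. ∎

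**Lemma 3.2.** *We have*
$$2g-2\le d(1-\delta)/\delta^2.\tag{2}$$
*If equality holds, then $F$ is normal and is obtained from the $\mathbb P^1$-bundle $T$ by contracting $\Sigma$.*

*Proof.* Since $K_T\cdot\ell=-2$, a reducible fibre contains a $(-1)$-curve different from any given component of multiplicity one. So we can contract $T$ to a $\mathbb P^1$-bundle by a morphism that is an isomorphism near $\Sigma$.

Let $E_j$ be the total transforms of the exceptional curves, and let $h_j=H\cdot E_j$. Each $E_j$ is a subdivisor of a fibre, so $0\le h_j\le\delta$. Intersecting with the basis $\ell,\Sigma,E_j$ shows that
$$K_T+\Sigma+H/\delta\equiv(2g-2)\ell+\sum(1-h_j/\delta)E_j .$$
Intersect this with $H$, using $K_T\cdot H=-d-\Delta'\cdot H$:
$$d(1-\delta)/\delta=\delta(2g-2)+\sum h_j(1-h_j/\delta)+\Delta'\cdot H .$$
This proves (2).

Suppose equality holds and some fibre is reducible. One of its $E_j$ is a $(-1)$-curve. By minimality $h_j>0$, so $h_j=\delta$. Thus $E_j$ has multiplicity one and all other components are $\nu$-exceptional. One of them is a $(-1)$-curve, a contradiction.

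So $T$ is a $\mathbb P^1$-bundle, and $\Delta'\cdot H=0$ gives $\Delta'=0$. The conductor vanishes, so $F$ is normal. ∎

**Corollary 3.3.** *If $\delta=1$, then $F$ is the cone over an elliptic curve polarised in degree $d$, and $X$ is Gorenstein along $F$. If moreover $X$ is terminal, then $d\le4$. If $P\in X$ is smooth, then $d\le3$.*

*Proof.* Here $g=1$, equality holds in (2), and $\Sigma^2=-d$. The normal bundle of $\Sigma$ is $L^{-1}$ with $H^1(L)=0$, so $T=\mathbb P(\mathcal O_C\oplus L)$. Hence $F$ is the cone. It is Gorenstein, and so is $X$ along $F$.

We conclude as in [Lo, Prop. 1.3]. The vertex has embedding dimension $\max(3,d)$, while Gorenstein terminal points are hypersurface singularities. ∎

A nonzero $s\in R_k$ gives a rational section $s_T$ of $\omega_T^{-k}$. The divisor
$$D(s)=\operatorname{div}(s_T)-k\Delta\equiv kH$$
is the pull-back of an effective $\mathbb Q$-Cartier divisor on $X$, so it is effective. Define $v(s)=\operatorname{coeff}_\Sigma D(s)$ and $v(0)=\infty$. Since $\operatorname{div}(s_T)$ is integral and $D(s)\cdot\ell=k\delta$,
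$$v(s)\equiv k\delta\pmod{\mathbb Z},\qquad0\le v(s)\le k\delta.\tag{3}$$

Call the integer $k\delta-v(s)$ the *height* of $s$. It is additive in products. The elements of height zero span a graded subring $A\subset R$. Homogeneous elements of distinct heights are linearly independent over $A$.

**Lemma 3.4.** *A subspace $U\subset A_k$ with $\dim U\ge2$ defines a base-point-free linear series on $C$ of degree at most $kd/\delta$. Consequently $\dim U\le kd/\delta$. If the image of $C$ under this series is rational, then $2(\dim U-1)\le kd/\delta$.*

*Proof.* For nonzero $s\in U$, the divisor $D(s)-k\delta\Sigma$ is vertical. So ratios of elements of $U$ are functions on $C$, and
$$D(s)=k\delta\Sigma+p^*M_s+Z_U,$$
with $M_s$ moving without base points and $Z_U\ge0$ fixed and vertical. Intersecting with $H$ gives $kd\ge\delta\deg M_s$.

Since $g\ge1$, we have $\dim U\le\deg M_s$. A rational image has degree at least $\dim U-1$ and is covered at least twice. ∎

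## 4. Counting sections at the vertex

Assume $\delta<1$. Then $R_1=A_1$ by (3), and Lemma 3.4 gives
$$\delta\le d/(d+1).\tag{4}$$

Let $Y\to X$ be a crepant projective terminal model [KM, Thm. 6.23], with $Y=X$ if $X$ is terminal. Let $P'$ be the image of the generic point of $\Sigma$ under $T\dashrightarrow Y$.

The formula $v(s)=\operatorname{ord}_\Sigma(s_T)-k(2-\delta)$ also defines $v$ on local sections of $-kK_Y$ at $P'$. We put $v(s)=\infty$ if $s$ vanishes on the transform of $F$. Finite values are still congruent to $k\delta$. By crepancy $v(s)\ge0$, with equality exactly when the divisor of $s$ avoids $P'$.

Since $\delta\notin\mathbb Z$, the divisor $K_Y$ is not Cartier at $P'$. So $P'$ is a closed point of index $r\ge2$, and $r\delta\in\mathbb Z$.

Let $\Lambda=\bigoplus_{k\in\mathbb Z/r}\Lambda_k$ be the completed local ring of the index-one cover. Here $\Lambda_k$, the part of *character* $k$, is the completion of $\mathcal O_Y(-kK_Y)$ at $P'$. The function $v$ is positive on homogeneous non-units, so it extends by continuity to each $\Lambda_k$.

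We use the following consequence of Mori's classification ([Mo1], [Re, §6]). We can write $\Lambda=\mathbb C[[\xi,\eta,\zeta,\theta]]/(\phi)$, with homogeneous coordinates and equation, so that one of the following holds.

**(T1)** The coordinates have characters $(b,-b,1,0)$ with $\gcd(b,r)=1$, and $\phi$ has character 0. Moreover, one of the following holds:

- $\phi=\xi\eta+\psi(\zeta^r,\theta)$ (type $cA/r$, including cyclic quotients);
- $r=3$, $b=1$, and $\phi$ contains $\eta^3$ and a nonzero cubic form in $\xi,\zeta$ (type $cD/3$);
- $r=2$, and $\phi$ contains a nonzero quadratic form in $\xi,\eta,\zeta$ (types $cAx/2$, $cD/2$, $cE/2$).

**(T2)** $r=4$, the characters are $(1,3,1,2)$, and $\phi=\xi^2+\eta^2+\psi(\zeta,\theta)$ with $\psi\in(\zeta,\theta)^2$ (type $cAx/4$).

Put
$$N_k=\Lambda_k/\{v>k\delta\}.$$
This space is spanned by the monomials of character $k$ and value at most $k\delta$. By (3),
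$$R_k\hookrightarrow N_k.\tag{5}$$
Note that a nonconstant monomial of character 0 has value at least 1.

**Proposition 4.1.** *The triple $(d,r,\delta)$ is one of*
$$(2,2,\tfrac12),\quad(2,3,\tfrac23),\quad(1,2,\tfrac12),\quad(1,4,\tfrac12),\quad\big(1,\,2i+1,\,\tfrac i{2i+1}\big)\ \ (i\ge1).$$
*In the first case $\xi,\zeta,\eta$ is a basis of $N_1$. In the last case we are in (T1), and after possibly swapping $\xi$ and $\eta$,*
$$v(\xi,\zeta,\eta)=\tfrac1r(1,i,2i).$$
*In that case $N_1$ has basis $\xi^i,\zeta$, and $N_2$ has basis $\xi^{2i},\xi^i\zeta,\zeta^2,\eta$.*

*Proof.* A monomial of value less than 1 has no nonconstant factor of character 0.

*Case (T2).* It follows that $N_1$ is spanned by $\xi,\zeta,\eta^3,\eta\theta$.

- Suppose $\delta=3/4$. Then $d\ge3$ by (4), so by (5) all four monomials have value $3/4$. Then $\eta^2$ is the unique term of least value in $\phi$, which is impossible.
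- Suppose $\delta=1/4$. Then $N_2$ is spanned by $\xi^2,\xi\zeta,\zeta^2,\theta$, and $\phi$ gives a relation among them. This contradicts $\dim R_2\ge4$.
- Suppose $\delta=1/2$. Then $v(\eta)\ge1/2$ and $v(\theta)\ge1$. So $N_1$ is spanned by $\xi,\zeta$, and $d=1$.

*Case (T1).* Choose $0<i,j<r$ with $ib\equiv-jb\equiv1\pmod r$. Then $i+j=r$, and $N_1$ is spanned by $\zeta,\xi^i,\eta^j$. Hence $d\le2$.

If $d=2$, all three monomials have value $\delta$. Then $v(\xi\eta)=\delta(1/i+1/j)$ is a positive integer less than 2, so it equals 1. Since $\delta\le2/3$, the pair $(i,j)$ is $(1,1)$ or $(1,2)$ up to order. This gives the first two triples.

Let $d=1$, so that $\delta\le1/2$. At least two of the three monomials have value $\delta$, so we may assume $v(\xi^i)=\delta$.

Suppose $\delta=1/2$. Then $r$ is even and $b$ is odd, so $\xi,\eta,\zeta$ have values at least $1/2$. Thus $i=1$ and $b\equiv1$. If $r\ge6$, then $N_2$ is spanned by $\xi^2,\xi\zeta,\zeta^2$, contradicting (5). So $r\in\{2,4\}$.

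Suppose $\delta<1/2$. Then $v(\eta)\ge1-v(\xi)>1/2$, so $v(\zeta)=\delta$. The only monomials that can have value $2\delta$ are $\xi^{2i},\xi^i\zeta,\zeta^2,\eta$. By (5) they form a basis of $N_2$. In particular $\eta$ has character 2 and value $2\delta$.

Now $v(\xi\eta)=1$ gives $\delta=i/(2i+1)$. The congruences $-b\equiv2$ and $ib\equiv1$ give $r\mid2i+1$. The condition $r\delta\in\mathbb Z$ gives $2i+1\mid r$. ∎

**Proof of the bounds in Theorem A.** A surface dominated by a ruled surface is birationally ruled, with no larger irregularity. So by Proposition 2.2 we may assume that $S=F$ is an integral non-rational fibre.

If $\delta=1$, apply Corollary 3.3. Otherwise Proposition 4.1 gives either $d=2$ and $\delta\ge1/2$, or $d=1$ and $\delta\ge1/3$. Inequality (2) then gives $2g-2\le4$ or $2g-2\le6$, respectively. ∎

## 5. The classification

We now prove Theorem B, apart from existence. Here $X$ is terminal, so $P'=P$. The case $\delta=1$ is type I, so assume $\delta<1$. In (T1) with $r\le4$ we normalise $b=1$.

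Put $m=4-d$. Let $h_0(q)$ be the Hilbert series of the polynomial ring with weights $(1,1,1)$ if $d=2$, and $(1,1,2)$ if $d=1$. By (1), the Hilbert series of $R$ is
$$(1+q^m)\,h_0(q).\tag{6}$$
In each case we find a subspace of $R$ with this series, which must then be all of $R$. The stated equations will define a ring that surjects onto $R$ and has series (6), so they present $R$. Since each $\mathcal R_k$ is free over $\mathcal O$, Nakayama's lemma lifts the presentation to $\mathcal R$. This gives the assertion about $X$.

### 5.1. Two preparations

**Lemma 5.1.** *For the four triples below there is $w\in R_r$ with $v(w)=0$.*

*Proof.* Put $N=\Lambda_0/\{v>1\}$. The congruences for $v$ show that $N$ is spanned by the following monomials.

| $(d,r,\delta)$ | Spanning monomials | $\dim N\le$ |
|---|---|---|
| $(2,2,\frac12)$ | $1,\theta$, six quadratic monomials in $\xi,\eta,\zeta$ | 7 |
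| $(1,3,\frac13)$ | $1,\theta,\xi\eta,\zeta\eta$, four cubic monomials in $\xi,\zeta$ | 7 |
| $(2,3,\frac23)$ | $1,\theta,\xi\eta,\zeta\eta,\eta^3$ | 4 |
| $(1,4,\frac12)$ | $1,\xi\eta,\zeta\eta$, and $\theta$ in case (T1) | 3 |

The last column uses that in case (T1) the equation $\phi$ gives a nontrivial relation.

The kernel of $R_r\to N$ is $0$, $0$, $A_3$, $A_4$ respectively. By (1) and Lemma 3.4, the image has dimension at least $7$, $7$, $13-9$, $11-8$. So the map is surjective. Take $w$ mapping to 1. ∎

Suppose that $d=2$, or that $d=1$ and $R_2=A_2$. The latter condition holds whenever $r>2$, because then no element of $R_2$ has value 0.

If $d=2$, let $x,y,z$ be a basis of $R_1$. If $d=1$, let $x,y$ be a basis of $R_1$, and let $x^2,xy,y^2,z$ be a basis of $R_2$. These elements generate a two-dimensional domain
$$\Gamma=\mathbb C[x,y,z]/(f_e)\subset A,\qquad e\ge m .$$
The image of $C$ under $A_1$ (for $d=2$) or $A_2$ (for $d=1$) has degree $e$. When $e=m$ it is a conic or a twisted cubic. So Lemma 3.4 gives
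$$e\le2/\delta,\qquad\text{and}\qquad e=m\ \Longrightarrow\ m\le1/\delta.\tag{7}$$

In the first case of Proposition 4.1 (with $i=1$) and in the last case, we choose $x,y,z$ to map to $\xi^i,\zeta,\eta$ under (5). For a form $f$ of degree $k$ we then have
$$f(x,y,z)=0\text{ in }R_k\iff f(\xi^i,\zeta,\eta)=0\text{ in }N_k.\tag{8}$$

### 5.2. Types II and III

Let $(d,r,\delta)=(2,2,\frac12)$ or $(1,3,\frac13)$, so that $r=m=1/\delta$. The element $w$ of Lemma 5.1 has height 1.

Suppose first that $\phi$ contains the monomial $\theta$, that is, the index-one cover is smooth. Then $\Lambda=\mathbb C[[\xi,\zeta,\eta]]$. The space $N_{2m-1}$ is spanned by the monomials of weighted degrees $m-1$ and $2m-1$. There are $3+10$ of them if $d=2$, and $4+12$ if $d=1$.

These numbers equal $\dim R_{2m-1}$, so the monomials are independent. By (8) we have $e\ge2m$, and by (7) we have $e=2m$. Thus $\Gamma[w]$ has series (6), and $F$ is the cone $f_{2m}=0$. This is the case $\varepsilon=1$, with $f_m=0$.

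Suppose next that $\phi$ does not contain $\theta$. The part of $\phi$ of weighted degree $m$ in $\xi,\zeta,\eta$ is nonzero, and all other terms have value greater than 1. By (8), $e=m$.

The subspace $A_m\subset R_m$ consists of the sections vanishing at $P$, so it has dimension 6. Since $md/\delta\le9<10$, Lemma 3.4 shows that the image of $C$ under $A_m$ is not rational. As $\operatorname{Proj}\Gamma$ is rational, some $u\in A_m$ lies outside the fraction field of $\Gamma$.

Then $\bigoplus_j(\Gamma\oplus\Gamma u)w^j$ has series (6). Hence $A=\Gamma\oplus\Gamma u$ and $R=A[w]$. Completing the square gives $u^2=f_{2m}$. This is the case $\varepsilon=0$, and here $C$ is a double cover of a rational curve.

### 5.3. Types V, VI and VII

Consider the remaining triples other than $(1,2,\frac12)$. We claim that $r\le5$, that $e=r$, and that there are elements $u\in R_m$ of height 1 and $w\in R_r$ of height 2.

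For $(2,3,\frac23)$ and $(1,4,\frac12)$, (7) gives $e=r$, and Lemma 5.1 gives $w$. Also $\dim A_m\le6<7=\dim R_m$ and $m\delta<2$, which gives $u$.

Now let $r=2i+1$ with $i\ge2$. Then $\phi=\xi\eta+\psi(\zeta^r,\theta)$, with $v(\xi\eta)=1$ and $v(\zeta^r)=i\ge2$. So $\psi$ must contain $\theta$, and $\Lambda=\mathbb C[[\xi,\zeta,\eta]]$.

Give $\xi,\zeta,\eta$ the weights $1,i,2i$. The space $N_4$ is spanned by nine monomials of weight $4i$ and two of weight $2i-1$. Since $\dim R_4=11$, they are independent. By (8) and (7),
$$5\le e\le4+2/i .$$
Hence $i=2$ and $e=r=5$.

The space $N_3$ is spanned by $\xi$ and six monomials of weight 6. The space $N_5$ is spanned by $1+4+12$ monomials of weights $0,5,10$, and $f_5$ gives a relation among them. Since $\dim R_3=7$ and $\dim R_5=16$, the map (5) is bijective for $k=3$ and $k=5$. Take $u$ mapping to $\xi\in N_3$ and $w$ mapping to $1\in N_5$. This proves the claim.

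The elements $w^j$ and $uw^j$ have distinct heights. So $\bigoplus_j(\Gamma w^j\oplus\Gamma uw^j)$ is a subspace of $R$ with series (6), and it equals $R$. As $r>m$,
$$u^2\in\Gamma_{2m}\oplus\Gamma_mu\oplus\Gamma_{2m-r}w .$$
Completing the square gives $u^2=wf_{2m-r}+f_{2m}$.

### 5.4. Type IV

Let $(d,r,\delta)=(1,2,\frac12)$.

*Step 1: there is $w\in R_2$ of height 1.* Otherwise $R_2=A_2$. Then (7) gives $e=4$, so $\dim\Gamma_k=2k$ for $k\ge1$. Since $\dim A_3\le6$, some $u\in R_3$ has height 1.

The divisor $2K_X$ is Cartier at $P$ and $-K_X$ is relatively ample. So there is $j_0$ such that for all $j\ge j_0$ some $w_j\in R_{2j}$ has value 0, hence height $j$. For large $n$, the space $R_{2n}$ therefore contains
$$\bigoplus_{0\le j<j_0}\Gamma_{2n-3j}\,u^j\ \oplus\bigoplus_{j_0\le j\le n}\Gamma_{2n-2j}\,w_j .$$
This has dimension $2n^2+2n+O(1)$, whereas $\dim R_{2n}=2n^2+n+1$. This is a contradiction.

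*Step 2: $\dim A_3\ge5$.* By Lemma 3.4 the pencil $A_1$ has degree 2 on $C$. So $H\equiv\frac12\Sigma+2\ell+Z$ with $Z\ge0$ vertical. Put
$$\Sigma^*=\Sigma+2Z\equiv2H-4\ell .$$
Then $\Sigma^*\cdot\gamma\ge0$ for every curve $\gamma\ne\Sigma$: use the first expression for horizontal curves and the second for vertical ones.

Let $U$ be a complement to $A_3$ in $R_3$. For nonzero $s\in U$ write $D(s)=\frac12\Sigma+Z'+M_s$, with $Z'\ge0$ fixed and $M_s$ moving without fixed components. Neither $Z'$ nor any $M_s$ contains $\Sigma$. Therefore
$$M_s\cdot\Sigma\le M_s\cdot\Sigma^*\le(3H-\tfrac12\Sigma)\cdot(2H-4\ell)=2 .$$
So $U$ embeds in the space of sections of a line bundle of degree at most 2 on $\Sigma\cong C$. Hence $\dim U\le2$.

*Step 3.* By Lemma 3.4 the image of $C$ under $A_3$ is not rational, since $8>6$. So some $z\in A_3$ lies outside $\mathbb C(x,y)$. Then $\bigoplus_j(\mathbb C[x,y]\oplus\mathbb C[x,y]z)w^j$ has series (6). Thus $R=A[w]$, and completing the square gives $z^2=f_6(x,y)$.

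The genus bounds in Theorem B follow from (2), except in type VI. There $e=4=2/\delta$, so $C$ is birational to a quartic in $\mathbb P(1,1,2)$ and $g\le1$. ∎

## 6. Proof of Theorem C

Let $X$ be in class (a), so that the index-one cover of $P$ is smooth. By Corollary 3.3 and §5, $R=A[w]$ with $A=\mathbb C[x,y,z]/(f)$. Here $\deg w=r$, $\deg f=nr$, and the weights are as in the table preceding Theorem C. Since $F\setminus\{P\}$ is smooth, $f$ has an isolated singularity at the origin.

Lifting the presentation gives an equation for $X$:
$$f+t\sum_{j=0}^nc_jw^j=0,\qquad c_j\in\mathcal O[x,y,z].\tag{9}$$
Setting $w=1$ gives the index-one cover of $P$. Its smoothness means that $c_n\in\mathcal O$ is a unit.

Put $w'=\tau w$ and $V=\operatorname{Proj}\mathcal O_n[x,y,z,w']$, where the algebra is taken inside $\mathcal R\otimes\mathcal O_n$. The central fibre of $V$ is $f+c_n(o)w'^n=0$, a smooth del Pezzo surface. So $V$ is in class (b).

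This subalgebra does not depend on the choices. Indeed, $A$ is intrinsic, so another choice of $x$, $y$ or $z$ is a polynomial in $x,y,z$ and the elements $tw^j=\tau^{n-j}w'^j$ with $j<n$. Another choice of $w$ has the form $aw+c(x,y,z)$ with $a\in\mathcal O$.

Conversely, let $V$ be in class (b). Linearise $-K_V$ so that $x,y,z$ are invariant on the central fibre. Lift the generators and the equation equivariantly, obtaining an invariant equation $\sum c'_jw'^j=0$. Put $w=w'/\tau$.

The coefficients $\tau^jc'_j$ are invariant, so they lie in $\mathcal O[x,y,z]$. They are divisible by $t$ for $j\ge1$. Thus the equation takes the form (9), with $c_n$ a unit. It defines a del Pezzo fibration whose fibre is the cone $f=0$, smooth away from its vertex. At the vertex the total space is smooth or has type $\frac12(1,1,1)$ or $\frac13(1,1,2)$. So it is in class (a).

The same substitution turns an equivariant change of generators into a change of $x,y,z,w$ over $\mathcal O$. Hence this construction is also well defined, and the two constructions are mutually inverse.

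Finally, suppose $(d,g)=(2,3)$ or $(1,4)$. Then $F$ has type II or III, and equality holds in (2). So $F\setminus\{P\}$ is smooth. If $C$ is not hyperelliptic, §5.2 shows that the index-one cover is smooth. ∎

**Remark.** If $P$ is an ordinary double point, then $d=4$. Indeed, $F$ has type I. For $d\le3$ its vertex is a hypersurface singularity whose quadratic part has rank at most 1. A section of an ordinary double point with embedding dimension 3 has quadratic part of rank at least 2. So the alternative $d=1$ in [Lo, Thm. 3.4] does not occur.

## 7. Existence and sharpness

We work over a neighbourhood of $0\in\mathbb A^1_t$. A terminal del Pezzo fibration with irreducible fibres is a Mori fibration if its generic fibre has Picard rank 1. This is because every Weil divisor is then $\mathbb Q$-linearly equivalent to a combination of $K_X$ and fibres. Examples 1 and 3 are variants of examples in [Lo, §1].

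**Example 1: cones with $d\le3$.** For any column of the table preceding Theorem C, take general forms $f,f'$ of degree $nr$ and set
$$X:\quad t(1-t)w^n=f+tf' .$$
By §6 this is a terminal del Pezzo fibration near $t=0$.

The monodromy around $t=1$ is a generator of the covering group of the smooth surface $w^n=f+f'$ over a weighted projective plane. Its invariants in the Picard group have rank 1. So the generic fibre has Picard rank 1.

This realises type I for $d\le3$, and types II, III, IV with $g=3,4,2$. In the two cases with $n=2$ we may instead take $f$ to define a general irreducible curve with one node. Since $f'$ does not vanish at the node, $X$ acquires only two additional ordinary double points on $F$. This gives $(d,g)=(2,2)$ and $(1,3)$.

**Example 2: types V–VII.** With general forms, set
$$X:\quad f_r=tw,\qquad(1-t)u^2=wf_{2m-r}+f_{2m}.$$
The form $f_r$ has an isolated singularity, and the three forms have no common nontrivial zero. So the affine cone over $F$ is smooth away from the $w$-axis. Also, $P$ is the only point of $F$ with nontrivial stabiliser. Hence $F$ is integral, and both $F$ and $X$ are smooth along $F\setminus\{P\}$.

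At $P$ the equations eliminate $t$ and one variable of degree $2m-r$. This leaves the terminal singularities $\frac13(1,1,2)$, $\frac14(1,1,3)$ and $\frac15(1,2,3)$ respectively. Adjunction gives $-K_X=\mathcal O(1)$.

Solving for $w$ shows that $F$ is birationally ruled over $\{f_r=0\}$, which has genus $1$, $1$, $2$ respectively. The generic fibre is $t(1-t)u^2=f_rf_{2m-r}+tf_{2m}$. It has Picard rank 1 as in Example 1.

**Example 3: $d=4$.** In $\mathbb P^4\times\mathbb A^1$ take
$$\sum_{j=0}^4(t-j)x_j^2=\sum_{j=0}^4j(t-j)x_j^2=0 .$$
The fibre over 0 is a cone over a smooth elliptic quartic, and its vertex is an ordinary double point of $X$. The monodromies around $t=0,\dots,4$ are the sign changes of the coordinates. The quotient of a general fibre by these is $\mathbb P^2$, so the generic fibre has Picard rank 1.

**Example 4: canonical total spaces.** Let $R'$ be the anticanonical ring of a smooth del Pezzo surface of any degree, and let $\sigma\in R'_1$ define a smooth elliptic curve. Take
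$$X=\{tw=\sigma\}\subset\operatorname{Proj}R'[w]\times\mathbb A^1,\qquad\deg w=1.$$
Its only singularity is the vertex of $\operatorname{Spec}R'$, which is canonical. Its fibre over 0 is an elliptic cone.

This completes the proofs of Theorems A and B. ∎
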